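# A Finite Neutrino Option

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the neutrino option the Higgs mass is a loop effect of the singlet fermions of the seesaw. In four dimensions this loop diverges logarithmically, and it breaks electroweak symmetry only if the bare mass is set to zero at a scale below the singlet masses. We show that both defects disappear if the singlets are massless fields on an interval of length $L$, with lepton number broken by a boundary twist $\alpha$. A vanishing bare Higgs mass is then preserved to all orders, and the induced mass is finite. We compute it in closed form through two loops and find the required sign for $\alpha<0.725$. For $\alpha=\pi/6$, neutrino data give $1/L\lesssim 11$ PeV. For small twists the bare Higgs quartic can vanish as well, and the scenario then requires a neutral lepton at or below the GeV scale.

## I. Introduction

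The Standard Model (SM) explains neither the masses of the neutrinos nor the size of the electroweak (EW) scale. Brivio and Trott proposed that the type-I seesaw accounts for both [1]. The heavy singlets give neutrino masses at tree level, and their threshold corrections [2] generate a Higgs potential that is assumed to be absent classically. A related model was given earlier in Ref. [3].

Later work sharpened this "neutrino option". Oscillation data require Majorana masses $M\lesssim10$ PeV, and a bare quartic $\lambda_0\sim0.01$ has to be restored [4]. Resonant leptogenesis is possible [5,6]. The scale $M$ can come from a scalar expectation value [7,8] or from string instantons [9], while minimal radiative origins are excluded [10].

In all of these treatments the induced Higgs mass needs a counterterm of the same order as itself. Its value and its sign depend on the scale at which the bare mass, or the corresponding portal coupling, is declared negligible [3,5]. The mechanism therefore gives an estimate of the EW scale, but does not calculate it.

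In this paper we remove this ambiguity by letting the singlets propagate in a fifth dimension. The ingredients are known. Bulk neutrinos, including twisted ones, were developed in Refs. [11–14]. Finite Higgs masses from Kaluza–Klein (KK) towers appear in supersymmetric models driven by the top quark [15,16] and in gauge–Higgs unification [17]. Bulk fermion loops have also been used to obtain a Higgs-dependent Casimir energy [18] and a sequestered dark matter portal [19]. To our knowledge, the finite neutrino option, its two-loop matching in Eq. (14), and the relations (15)–(18) are new.

## II. Seesaw threshold corrections in four dimensions

We use the conventions of Ref. [1],

$$V=-\frac{m^2}{2}H^\dagger H+\lambda(H^\dagger H)^2,\qquad \beta(x)=(4\pi)^2\frac{dx}{d\ln\mu^2},$$

so EW breaking requires $m^2>0$. We work in $\overline{\rm MS}$ with $d=4-2\epsilon$ and neglect the SM Yukawa couplings other than $Y_t$. The singlet Yukawa matrix is $\omega_{p\beta}$, with $|\omega_p|^2=\sum_\beta|\omega_{p\beta}|^2$.

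The threshold correction of Ref. [1], as corrected in Ref. [4], is

$$\Delta m^2=-\sum_p\frac{|\omega_p|^2M_p^2}{4\pi^2}\left(1+\ln\frac{\mu^2}{M_p^2}\right).\tag{1}$$

Each term is positive only for $\mu<e^{-1/2}M_p$. The value in common use, $+|\omega_p|^2M_p^2/8\pi^2$, corresponds to $\mu=e^{-3/4}M_p$.

Above the thresholds, the Lagrangian parameter $m_0^2$ obeys

$$\beta(m_0^2)=(6\lambda+\kappa)\,m_0^2+4\sum_p|\omega_p|^2M_p^2,\qquad \kappa=3Y_t^2-\tfrac94g_2^2-\tfrac34g_Y^2 .\tag{2}$$

The source term is positive for any finite set of massive singlets coupled to the Higgs. The condition $m_0^2=0$ can therefore hold at one scale only.

Suppose it holds at some $\Lambda\geq\max_p M_p$. In running down, the source term makes $m_0^2$ negative, and the homogeneous term rescales it by a positive factor. Each threshold, crossed at $\mu=M_p$, adds another negative term. At this order, an ultraviolet boundary condition $m_0^2=0$ thus leaves EW symmetry unbroken, whatever the flavour structure.

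## III. Seesaw model on an interval

Take a flat dimension $0\le z\le L$, with the SM confined to $z=0$. The bulk contains $n=2$ or $3$ massless singlet Dirac fermions, each written as two left-handed Weyl fields $(N_p,\chi_p)$:

$$\mathcal L=iN^\dagger\bar\sigma^\mu\partial_\mu N+i\chi^\dagger\bar\sigma^\mu\partial_\mu\chi-\Big[\tfrac12\big(\chi^T\partial_zN-N^T\partial_z\chi\big)+\delta(z)\,N^TY\,\tilde H^\dagger\ell+{\rm h.c.}\Big].\tag{3}$$

The delta function has unit weight on the interval, and $Y$ has mass dimension $-1/2$. The boundary conditions are

$$\chi_p(0)=0,\qquad \cos\alpha_p\,\chi_p(L)+\sin\alpha_p\,N_p(L)=0,\qquad 0<\alpha_p<\frac{\pi}{2}.\tag{4}$$

They make the boundary variation $\chi^T\delta N-N^T\delta\chi$ vanish. A general condition $\chi(L)=-BN(L)$, with $B$ symmetric and invertible, reduces to Eq. (4) by Takagi factorization.

The bulk and the SM brane conserve $B-L$, under which $\chi$ and $\ell$ have the same charge and $N$ the opposite one. Only the twists $\alpha_p$ at the far end break it. Small twists are therefore technically natural. The operators $NN$ and $NN\,H^\dagger H$ are also forbidden on the SM brane. The absence of the second had to be assumed in four dimensions [10].

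The mode expansion is

$$(N_p,\chi_p)=\frac1{\sqrt L}\sum_{r\in\mathbb Z}\big(\cos M_{pr}z,\,-\sin M_{pr}z\big)N_{pr}(x),\qquad M_{pr}=\frac{\alpha_p+r\pi}{L}.\tag{5}$$

Inserting it in Eq. (3) gives an ordinary seesaw model with Majorana masses $M_{pr}$. Every mode of a tower has the same coupling, $\omega=Y/\sqrt L$.

For Euclidean momentum $q$, the propagators on the brane follow from the symmetric sum

$$\frac1L\sum_r\frac1{q+iM_{pr}}=\coth(qL+i\alpha_p).\tag{6}$$

The real part gives the lepton-number-conserving propagator function,

$$G_p(q)\equiv\frac1L\sum_r\frac1{q^2+M_{pr}^2}=\frac1q\Big[1+2\sum_{j\ge1}e^{-2jqL}\cos2j\alpha_p\Big].\tag{7}$$

The imaginary part violates lepton number and falls as $e^{-2qL}$. At $q=0$ it gives the Weinberg coefficient and the light neutrino mass matrix,

$$c_5=L\,\omega^T\cot\alpha\;\omega,\qquad m_\nu=\tfrac12v^2c_5,\tag{8}$$

where $\alpha={\rm diag}(\alpha_p)$ and $v=246$ GeV. The field equations confirm this without any summation. At zero momentum the bulk fields are constant, the brane source sets $\chi=Y\tilde H^\dagger\ell$, and Eq. (4) then gives $N=-\cot\alpha\,\chi$.

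As in Ref. [1], we assume that the bare Higgs mass vanishes. The Lagrangian then contains no parameter of positive mass dimension.

## IV. Induced Higgs potential

Write $\int_q=\int d^dq/(2\pi)^d$ and $|Y_p|^2=L|\omega_p|^2$. The lepton–singlet loop changes the inverse Higgs propagator from $k^2$ to $k^2+\Sigma(k)$, where

$$\Sigma(k)=-2\sum_p|Y_p|^2\int_qG_p(q)\,\frac{q\cdot(q+k)}{(q+k)^2}.\tag{9}$$

The induced mass is $\Delta m^2=-2\Sigma(0)$. Replacing $|Y_p|^2G_p$ by $|\omega_p|^2/(q^2+M_p^2)$ reproduces Eq. (1).

The first term of Eq. (7) is independent of $L$ and gives a scaleless integral. The other terms converge exponentially. Using $\int_q=\int q^3dq/8\pi^2$ and $\int_0^\infty q^2e^{-aq}dq=2/a^3$, we find

$$\boxed{\;\Delta m^2=\frac1{4\pi^2L^2}\sum_p|\omega_p|^2\,C(\alpha_p),\qquad C(\alpha)=\sum_{j\ge1}\frac{\cos2j\alpha}{j^3}.\;}\tag{10}$$

There is no pole and no logarithm of $\mu$.

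To fix the sign, note that $C''=4\ln(2\sin\alpha)$ is increasing on $(0,\pi/2)$, and that $C'$ vanishes at both ends. Hence $C'$ is strictly convex and negative in between. The function $C$ falls monotonically from $\zeta(3)$ to $-\tfrac34\zeta(3)$ and has exactly one zero. Integrating $C''$ twice gives

$$C(\alpha)=\zeta(3)+2\alpha^2\Big(\ln2\alpha-\frac32\Big)-\frac{\alpha^4}{18}-\frac{\alpha^6}{1350}-\dots,\tag{11}$$

which places the zero at $\alpha_c\simeq0.725$.

EW symmetry is therefore broken whenever all $\alpha_p<\alpha_c$, for any nonzero Yukawa matrix. For a common twist the condition is also necessary, and it covers 46% of the allowed range.

Equation (11) also provides a check. With $M=\alpha/L$, its second term reproduces Eq. (1) at $\mu=e/2L$. At small twist the lightest singlet thus contributes with the unfavourable sign found in Section II. The symmetry breaking comes from the $\zeta(3)$ term, a Casimir energy of the tower.

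The quartic threshold is finite too. For one tower, the neutral mass matrix $\mathcal M$ can be made real, and the one-loop potential is $-\int_q\ln|\det(q+i\mathcal M)|^2$. Expanding the determinant along the row of the active neutrino and using Eq. (6) gives, up to a constant,

$$V_1=-\int_q\ln\Big|1+\frac{|Y|^2H^\dagger H}{q}\coth(qL+i\alpha)\Big|^2 .$$

The first order in $H^\dagger H$ is Eq. (10). At second order, after dropping the scaleless term,

$$\Delta\lambda=\frac{|\omega|^4}{8\pi^2}\,{\rm Re}\int_0^\infty\frac{x\,dx}{\sinh^2(x+i\alpha)}=-\frac{|\omega|^4}{8\pi^2}\ln(2\sin\alpha).$$

With several towers there are cross terms of the same order. All are negligible for the couplings found below.

## V. Stability of the result at higher orders

**All orders.** In a diagram with external SM fields, each singlet line begins and ends on the brane. By Eq. (6), its propagator differs from the $L=\infty$ propagator by terms of order $e^{-2qL}$. These terms cannot contribute to the overall divergence of any subgraph containing the line. The counterterms are therefore those of the half-line, and are independent of $L$ and $\alpha_p$.

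In minimal subtraction the counterterms are polynomials in the couplings. The SM couplings are dimensionless, while $Y$ and the coefficients of higher operators have negative dimension. No polynomial in them has dimension two. Hence $\beta(m_0^2)\propto m_0^2$ to all orders, and $m_0^2=0$ holds at every scale once it holds at one.

This condition has a meaning that is independent of the regulator: the Higgs is massless in the limit $L\to\infty$. With a momentum cutoff $\Lambda$, the $1/q$ term of Eq. (7) produces an $L$-independent term of order $|Y|^2\Lambda^3$. The condition removes it along with the SM power divergences, and leaves Eq. (10).

The analogous four-dimensional condition is that the Higgs be massless at $M_p=0$. It is not sufficient, because it leaves the coefficient of the local operator $|\omega_p|^2M_p^2H^\dagger H$ free.

**Two loops.** We now include all terms of order $|\omega|^2$ times $\lambda$, $Y_t^2$, $g_2^2$ or $g_Y^2$. We match at zero external momentum with massless SM fields, in Landau gauge. Loops in the low-energy theory are then scaleless. The field normalizations of the two theories differ at order $|\omega|^2$, which affects $m^2$ only at order $|\omega|^4$.

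There is no one-particle-irreducible two-loop graph containing both a singlet and a top quark. The remaining graphs are of three kinds.

1. A gauge boson has both ends on the lepton line. The massless one-loop fermion self-energy vanishes in Landau gauge for any $d$.
2. A gauge boson ends on an external Higgs leg. At zero external momentum this vertex is proportional to the gauge boson momentum, and the transverse propagator annihilates it.
3. Both external legs meet at a quartic vertex, and $\Sigma(k)$ is inserted in the closed Higgs line.

Only the third kind survives. It contributes

$$-6\lambda\int_k\frac{\Sigma(k)}{k^4}=12\lambda\sum_p|Y_p|^2\int_qG_p(q)J(q),\qquad J(q)=\int_k\frac{q\cdot(q+k)}{k^4(q+k)^2}.$$

To evaluate $J$, write $2q\cdot(q+k)=(q+k)^2+q^2-k^2$. The first term gives a scaleless integral. The other two are the standard massless integrals

$$b\equiv\int_k\frac1{k^2(q+k)^2}=\frac1{16\pi^2}\Big(\frac1\epsilon+2+\ln\frac{\mu^2}{q^2}\Big),\qquad \int_k\frac{q^2}{k^4(q+k)^2}=-(d-3)\,b .$$

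Therefore

$$J=-(1-\epsilon)\,b=-\frac1{16\pi^2}\Big(\frac1\epsilon+1+\ln\frac{\mu^2}{q^2}\Big).\tag{12}$$

The one-loop renormalization of $Y$ by SM interactions involves no internal singlet line, so it is the same as in four dimensions. The relevant equations are $\beta(|\omega_p|^2)=\kappa|\omega_p|^2$ [20] and $\beta(m^2)=(6\lambda+\kappa)m^2$ [21]. With $\hat x=x/16\pi^2$, equating the bare quantities on the two sides gives

$$m^2\Big[1+\frac{6\hat\lambda+\hat\kappa}{\epsilon}\Big]=4\sum_p|Y_p|^2\int_qG_p(q)\Big[1+\frac{\hat\kappa}{\epsilon}+6\hat\lambda\Big(\frac1\epsilon+1+\ln\frac{\mu^2}{q^2}\Big)\Big].\tag{13}$$

The poles multiply the same $d$-dimensional integral on both sides and cancel without a finite remainder. No new counterterm is needed, as the general argument requires.

Finally, using $\int_0^\infty q^2e^{-aq}\ln q\,dq=2a^{-3}(\tfrac32-\gamma_E-\ln a)$, we obtain

$$\boxed{\;m^2(\mu)=\sum_p\frac{|\omega_p(\mu)|^2}{4\pi^2L^2}\sum_{j\ge1}\frac{\cos2j\alpha_p}{j^3}\Big[1+\frac{3\lambda}{4\pi^2}\big(\ln(2j\mu L)+\gamma_E-1\big)\Big].\;}\tag{14}$$

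The top and gauge corrections are absorbed entirely into the running of $\omega$. Differentiating Eq. (14) returns the SM equation for $m^2$, so the matching scale drops out at this order. For $\mu\sim1/L$ the correction is below one percent, unless the leading term is close to a zero. In Eq. (1), by contrast, changing $\mu$ by a factor of $1.3$ from its usual value reverses the sign.

## VI. Neutrino masses and the compactification scale

Define

$$A=\frac{v}{\sqrt2}\,(L\cot\alpha)^{1/2}\,\omega,\qquad \tilde m_p=\sum_\beta|A_{p\beta}|^2 .$$

Equation (8) becomes $m_\nu=A^TA$, and Eq. (10) becomes

$$\sum_p\tilde m_p\tan\alpha_p\,C(\alpha_p)=2\pi^2v^2m^2L^3.\tag{15}$$

The light masses $m_i$ are the singular values of $A^TA$. The Cauchy–Schwarz inequality for the trace norm then gives

$$\sum_im_i\le{\rm Tr}\,A^\dagger A=\sum_p\tilde m_p .$$

Equality holds for $A={\rm diag}(\sqrt{m_i})\,U_{\rm PMNS}^\dagger$, with the vanishing row omitted if $n=2$. Multiplying $A$ on the left by a complex orthogonal matrix leaves $m_\nu$ unchanged [22] and reaches every larger value of $\sum_p\tilde m_p$. All measured mass splittings, angles and phases can therefore be reproduced exactly.

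For a common twist $\alpha<\alpha_c$, the allowed compactification scales at leading order are precisely

$$\frac1L\le\left[\frac{2\pi^2v^2m^2}{\tan\alpha\,C(\alpha)\sum_i m_i}\right]^{1/3}\simeq\frac{6.8\ {\rm PeV}}{[\tan\alpha\,C(\alpha)]^{1/3}}\left(\frac{0.059\ {\rm eV}}{\sum_i m_i}\right)^{1/3},\tag{16}$$

where we used $m=125$ GeV. Scales far below the bound require cancellations in $A^TA$.

As an example, take $\alpha=\pi/6$, for which $C=\zeta(3)/3$, and $\sum_i m_i=0.059$ eV. Saturating Eq. (16) gives

$$1/L\simeq11\ {\rm PeV},\qquad M_{p0}\simeq5.8\ {\rm PeV},\qquad \sum_p|\omega_p|^2\simeq1.2\times10^{-8}.$$

The familiar PeV scale is recovered, now with a calculated coefficient.

Running has little effect on Eq. (16). Since $\beta(c_5)=(2\lambda+3Y_t^2-\tfrac32g_2^2)c_5$ [20], the top coupling cancels in the ratio:

$$\beta\big(\ln|m^2/c_5|\big)=4\lambda-\tfrac34(g_2^2+g_Y^2).$$

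The right side is smaller than $0.42$ in magnitude between $m_t$ and 10 PeV. The ratio thus changes by at most 6%, and $1/L$ by at most 2%. The numbers above neglect this, together with loop corrections to Eq. (8) and to the matching at the EW scale.

## VII. A vanishing quartic and light singlets

Reference [1] also set the bare quartic to zero. Since $\Delta\lambda$ is negligible, this puts the threshold at the scale $\Lambda_\lambda$ where the SM quartic crosses zero. For the inputs of Ref. [1], higher-order running gives $\Lambda_\lambda\sim10^{10}$ GeV, with a shift of roughly a decade per GeV of top mass [21]. This lies far above the four-dimensional limit on $M$, which is why Ref. [4] had to restore $\lambda_0$.

On the interval the conflict is absent. The Higgs mass is controlled by $1/L$, while the seesaw is controlled by $\tan\alpha_p/L$. The bound (16) accordingly grows as $\alpha^{-1/3}$ at small twist. We may impose $m_0^2=0$ and $\lambda_0(1/L)=0$ together, so that $1/L=\Lambda_\lambda$. The two-loop term in Eq. (14) then vanishes at $\mu=1/L$.

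For $\alpha_p\ll1$ the lowest mode of each tower stays in the low-energy theory. It has mass $M_p=\alpha_p/L$ and total squared mixing $U_p^2=\tilde m_p/M_p$ with the active neutrinos. Setting $C=\zeta(3)$ in Eq. (15) gives a sum rule among measurable quantities,

$$\sum_pU_p^2M_p^2=\frac{2\pi^2v^2m^2}{\zeta(3)\,\Lambda_\lambda^2}\simeq1.6\times10^{-10}\ {\rm GeV}^2\left(\frac{10^{10}\ {\rm GeV}}{\Lambda_\lambda}\right)^2.\tag{17}$$

The left side equals $\sum_p\tilde m_pM_p$, which is at least $(\min_pM_p)\sum_im_i$. With $\sum_i m_i\geq0.059$ eV,

$$\min_pM_p\lesssim2.6\ {\rm GeV}\left(\frac{10^{10}\ {\rm GeV}}{\Lambda_\lambda}\right)^2.\tag{18}$$

The bound is attained for degenerate singlets with the minimal $A$ of Section VI. For $\Lambda_\lambda=10^{10}$ GeV this corresponds to $\alpha\simeq2.6\times10^{-10}$ and $\sum_pU_p^2\simeq2\times10^{-11}$.

Here the relevant running is $\beta(\ln[m^2/|\omega_p|^2])=6\lambda$. For $0\le\lambda\le0.13$ it changes Eq. (17) by at most 20% between $m_t$ and $10^{10}$ GeV.

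This version of the scenario is falsifiable. Given $m_t$ and $\alpha_s$, a single neutral lepton whose $U^2M^2$ exceeds Eq. (17) would exclude it. Conversely, if cosmology requires all singlets to be heavier than 0.1 GeV, it needs $\Lambda_\lambda\lesssim5\times10^{10}$ GeV.

## VIII. Range of validity

Equation (3) is an effective theory with a cutoff $\Lambda\gg1/L$. Like Ref. [1], we assume that physics at the cutoff supplies no bare Higgs mass. We have shown that this assumption is unambiguous and stable under renormalization, but we have not derived it from a deeper theory. The further condition $\lambda_0(1/L)=0$ is optional and is not protected. The length $L$ is an input, as the $M_p$ were, and we do not address its stabilization [23].

Higher operators can be estimated by power counting. The leading new coupling of $H^\dagger H$ to bulk fermions that conserves $B-L$ is $H^\dagger H\,N^\dagger i\bar\sigma^\mu\partial_\mu N/\Lambda^3$. It gives $\delta m^2\sim1/(16\pi^2\Lambda^3L^5)$.

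Bulk gravity has the same scaling, with $\Lambda^3=\bar M_{\rm Pl}^2/L$, so that $\delta m^2\sim(4\pi\bar M_{\rm Pl}L^2)^{-2}$. This is negligible at 10 PeV. At $1/L=10^{10}$ GeV it is about $10^{-3}m^2$, times a coefficient that we have not computed. It becomes comparable to $m^2$ at several times $10^{10}$ GeV, beyond which Eqs. (17) and (18) should not be used.

## IX. Conclusions

In four dimensions, the neutrino option has a scheme-dependent Higgs mass, and an ultraviolet boundary condition gives it the wrong sign. Both problems come from the Majorana mass being a local parameter.

When that mass arises from a twist across an extra dimension, the Higgs mass is finite and a vanishing bare mass is preserved to all orders. EW symmetry is broken over nearly half of the range of twists. The induced mass is given through two loops by Eq. (14), and is compatible with all oscillation data.

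The construction also allows the original boundary condition, in which both terms of the classical Higgs potential vanish. In that case the top mass and the properties of light neutral leptons are tied together by Eq. (17).
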